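\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Conf}{\operatorname{Conf}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Unlinking weakly exact Lagrangian tori]{Unlinking Weakly Exact Lagrangian Tori in $T^*\T^2$}
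\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every weakly exact Lagrangian torus in $T^*\T^2$ which misses the zero section is Hamiltonian isotopic, in the complement of the zero section, to a product torus. This removes the rationality hypothesis from a theorem of C\^ot\'e and Dimitroglou Rizell. Each Hamiltonian isotopy class is moreover weakly contractible.

We also treat links of $n$ weakly exact tori. The space of all such links is weakly homotopy equivalent to the configuration space of $n$ points in the plane. A link whose action vectors are collinear is Hamiltonian isotopic to a product link, and every link becomes so in a finite cover.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tori disjoint from the zero section}

Let $X=T^*\T^2=\R^2/\Z^2\times\R^2$, with coordinates $(q,p)$, Liouville form $\lambda=p\,dq$ and symplectic form $\omega=d\lambda$. A Lagrangian torus $L\subset X$ is \emph{weakly exact} if $\omega$ vanishes on $\pi_2(X,L)$. The inclusion of such a torus is a homotopy equivalence, so the standard basis $e_1,e_2$ of $H_1(X)$ is also a basis of $H_1(L)$. The periods of $\lambda|_L$ on this basis form the \emph{action vector} $\pp(L)=(p_1(L),p_2(L))$. The \emph{product torus} $\T^2\times\{\pp\}$ has action vector $\pp$.

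Our first result classifies the weakly exact tori which miss the zero section $0_{\T^2}$.

\begin{theorem}\label{thm:main}
Let $L\subset X$ be a weakly exact Lagrangian torus disjoint from $0_{\T^2}$. Then $L$ is Hamiltonian isotopic in $X-0_{\T^2}$ to $\T^2\times\{\pp(L)\}$. Moreover, for each $\pp\neq0$, the space of all such tori with action vector $\pp$ is weakly contractible.
\end{theorem}

C\^ot\'e and Dimitroglou Rizell \cite[Thm.~1.1]{CDR} proved the first assertion for \emph{rational} tori, those for which $\pp(L)$ is a real multiple of an integer vector. For the remaining tori they obtained a Lagrangian isotopy \cite[Cor.~1.2]{CDR}. A Hamiltonian isotopy which is allowed to cross the zero section is provided by the work of Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}. Dimitroglou Rizell \cite[Thm.~B]{DR} showed that it can be kept inside $\T^2\times U$ whenever $U$ is convex and $L\subset\T^2\times U$.

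\subsection{Links with any number of components}

Theorem~\ref{thm:main} is a statement about the pair $(0_{\T^2},L)$. We deduce it from a result on arbitrary finite collections of tori.

\begin{definition}
A \emph{link} is an ordered tuple $L=(L_1,\dots,L_n)$ of pairwise disjoint weakly exact Lagrangian tori in $X$. It is a \emph{product link} if each $L_i$ is a product torus. We write $\LL_n$ for the space of $n$-component links, with the $C^\infty$ topology.
\end{definition}

Disjoint tori have distinct action vectors (Lemma~\ref{lem:basic}). Hence $\PP(L)=(\pp(L_1),\dots,\pp(L_n))$ lies in the space $\Conf_n(\R^2)$ of $n$-tuples of distinct points of the plane. The path components of the fibers of $\PP$ are the Hamiltonian isotopy classes of links.

\begin{theorem}\label{thm:links}
Let $n\geq1$.
\begin{enumerate}
\item The map $\PP\colon\LL_n\to\Conf_n(\R^2)$ is a weak homotopy equivalence. In particular, every link is Lagrangian isotopic to a product link, and $\pi_1(\LL_n)$ is the pure braid group.
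\item If $\pp_1,\dots,\pp_n$ are distinct points on an affine line of any slope, then $\PP^{-1}(\pp_1,\dots,\pp_n)$ is weakly contractible. In particular, every link with collinear action vectors is Hamiltonian isotopic to a product link.
\end{enumerate}
\end{theorem}

For arbitrary action vectors we obtain a Hamiltonian isotopy in a finite cover. Let $L^{(k)}$ be the preimage of a link $L$ under the covering $(q,p)\mapsto(kq,p)$. It is again a link, and $\PP(L^{(k)})=\PP(L)$.

\begin{theorem}\label{thm:virtual}
For every link $L$ there is an integer $k\geq1$ such that $L^{(k)}$ is Hamiltonian isotopic to a product link.
\end{theorem}

We do not know whether one can always take $k=1$. The first open case is that of three tori whose action vectors are not collinear.

\subsubsection{Obstructions to Lagrangian embeddings}

Eliashberg--Polterovich \cite{EP} and Giroux \cite{Gi} proved the following statement for $U=\R^2-\{0\}$.

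\begin{corollary}\label{cor:null}
Let $U\subset\R^2$ be any open set, and let $L\subset\T^2\times U$ be a Lagrangian torus which is weakly exact in $X$. Then the projection $L\to U$ is null-homotopic.
\end{corollary}

We also obtain an obstruction of Borromean type, which cannot be detected on pairs of components.

\begin{corollary}\label{cor:borromean}
There are three disjoint totally real tori in $X$ such that any two of them are isotopic to a product link through totally real embeddings, while the union of all three is not smoothly isotopic to a Lagrangian submanifold.
\end{corollary}

Both corollaries and Theorem~\ref{thm:virtual} are proved in Section~\ref{sec:applications}.

\subsubsection{Relation to earlier methods}

Gromov's two foliations of $S^2\times S^2$ by holomorphic spheres define product coordinates, to which a Moser argument applies \cite{Gr}. Hind \cite{Hi} adapted these foliations to a Lagrangian sphere by stretching the neck, and they were adapted to a single torus in \cite{DGI}. Gao, Wu and Yuan \cite{GWY} make a single torus into a product of two curves, equivariantly, and then apply Moser's argument. Foliations adapted to two tori are used in \cite{CDR} and by Hind and Kerman \cite{HK}.

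We follow the same plan, for families of links, with two additions. The first is an $L^2$ estimate on the holonomy of the foliations (Lemma~\ref{lem:holonomy}). It lets us work with a neck of finite length and with no genericity assumption. The second concerns the actions. In \cite{CDR}, rationality supplies a class of loops with the same action on both tori, so that no holomorphic cylinder in that class can join them. We show that approximate equality is enough, and we apply this to two classes which approximate an irrational direction from opposite sides. The Moser isotopy can then be chosen to preserve the action vectors exactly.

\section{Background material}\label{sec:background}

Unless stated otherwise, lengths on $X$ are measured in the flat metric. All families are smooth and have compact parameter spaces. The space $\LL_n$ and the fibers of $\PP$ are locally modeled on vector spaces of closed, respectively exact, $1$-forms. Thus every map of a sphere into one of them is homotopic to a smooth family.

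\subsection{Weakly exact tori}

A Lagrangian torus in $X$ is weakly exact if and only if its inclusion is a homotopy equivalence \cite[Lem.~9.1]{DR}. In that case it is Hamiltonian isotopic to the graph of a closed $1$-form, and hence to a product torus \cite[Thm.~B]{DGI}, \cite[Thm.~B]{DR}. We also use the standard fact that a path of links along which $\PP$ is constant is induced by a Hamiltonian isotopy supported in any given neighborhood of its trace.

\begin{lemma}\label{lem:basic}
A weakly exact Lagrangian torus has vanishing Maslov class. Two such tori with the same action vector intersect.
\end{lemma}

\begin{proof}
The Maslov class vanishes for product tori and is invariant under Lagrangian isotopy. For the second claim, translate in $p$ so that both tori are exact, and move the first to $0_{\T^2}$ by a Hamiltonian isotopy. A closed exact Lagrangian meets the zero section by Gromov's theorem \cite{Gr}.
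\end{proof}

Let $B_r\subset\R^2$ be the closed disk of radius $r$. A \emph{chart of size $r$} for a weakly exact torus $L$ is a symplectic embedding
\[
\phi\colon(\T^2\times B_{3r},\,d(y\,dx))\to X,\qquad \phi(\T^2\times\{0\})=L.
\]
The \emph{basis} of the chart is the basis $v_1,v_2$ of $\Z^2$ determined by $\phi_*v_j=e_j$. A loop $\Gamma$ of class $v_j$ in the chart satisfies
\begin{equation}\label{eq:action}
\int_{\phi(\Gamma)}\lambda=p_j(L)+\int_\Gamma y\,dx .
\end{equation}
Charts for a link are always taken to have disjoint images, a common size and a common basis.

Every family of links admits a family of charts with basis $e_1,e_2$. Indeed, the identity components of the diffeomorphism group and of the space of self-homotopy equivalences of $\T^2$ are both homotopy equivalent to the translation group \cite{EE}. Composition with the projection $X\to\T^2$ therefore shows that the bundle of parametrizations $\T^2\to L_i$ inducing the identity on $H_1$ is fiberwise weakly equivalent to a trivial bundle. So it has a section, to which we apply Weinstein's neighborhood theorem with parameters. For a path of links we may prescribe the germs of the charts at one endpoint.

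\subsection{Curves in the cylinder}

Let $\A=T^*S^1$, so that $X=\A\times\A$. A \emph{curve} will mean an embedded circle in $\A$ homotopic to the zero section. Its \emph{action} is $\int p\,dq$. A curve $\{p=\text{const}\}$ is \emph{round}. We write $\gamma<\gamma'$ if $\gamma'$ lies in the component of $\A-\gamma$ on which $p$ is unbounded above.

\begin{lemma}\label{lem:curves}
A family of finite collections of curves can be deformed to a family of collections of round curves, in such a way that all actions are constant and disjoint curves remain disjoint.
\end{lemma}

\begin{proof}
Run the curve shortening flow of the flat metric on each curve. By Grayson's theorem \cite{Gra}, a non-contractible embedded curve stays embedded, exists for all time, and has curvature tending uniformly to zero. Disjointness is preserved by the maximum principle. Up to sign, the derivative of the action is the total signed curvature, which is zero. Since its length is bounded, each curve eventually becomes a graph over $S^1$, and graphs remain graphs. By compactness, there is a time at which all curves of the family are graphs. We finish by interpolating linearly between each graphing function and its mean.
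\end{proof}

\subsection{Gromov's foliations}\label{sec:gromov}

The functions $z_j=e^{2\pi(p_j+iq_j)}$ identify $X$ with $(\C^*)^2\subset\CP^1\times\CP^1$. Let $J_0$ be the resulting complex structure. Let $\JJ$ be the space of $\omega$-tame almost complex structures on $X$ which equal $J_0$ outside a compact set. In a family, this compact set is understood to be independent of the parameter. The space of tame complex structures on a vector space is contractible, so every family in $\JJ$ can be contracted to $J_0$.

Suppose that $J=J_0$ outside $Q=\{|p_1|,|p_2|\le M\}$. Choose an area form $\sigma$ on $\CP^1$ which equals $dp\wedge dq$ on $\{|p|\le M\}$. Then $J$ extends to $\CP^1\times\CP^1$ and is tamed by $\sigma\oplus\sigma$. We use the following theorem of Gromov \cite[2.4.A$_1$]{Gr}; see also \cite[Sec.~9.4]{MS}. The $J$-holomorphic spheres in each of the classes $A_1=[\CP^1\times *]$ and $A_2=[*\times\CP^1]$ are the fibers of a smooth fibration, which depends smoothly on $J$. Two spheres in different classes meet exactly once, transversely.

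Let $F_1(x)$ be the point where the $A_2$-sphere through $x$ meets $\CP^1\times\{0\}$. Let $F_2(x)$ be the point where the $A_1$-sphere through $x$ meets $\{0\}\times\CP^1$. Then $(F_1,F_2)$ is a diffeomorphism of $\CP^1\times\CP^1$ which preserves each of the four lines $\{z_j=0\}$, $\{z_j=\infty\}$. It restricts to a diffeomorphism
\[
\Phi_J=(F_1,F_2)\colon X\to\A\times\A=X .
\]
We have $\Phi_{J_0}=\id$, so $\Phi_J$ is isotopic to the identity. The fibers of $F_2$ are cylinders with core in the class $e_1$, and those of $F_1$ have core in the class $e_2$. The part of any fiber lying in $Q$ has $\omega$-area at most $E=\int\sigma$.

\begin{lemma}\label{lem:lipschitz}
The map $\Phi_J$ is bi-Lipschitz, uniformly in families. At each point, $(\Phi_J)_*J=j_1\oplus j_2$, where $j_1,j_2$ are positively oriented complex structures on the two factors, of uniformly bounded norm.
\end{lemma}

\begin{proof}
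Up to a constant, the flat metric is $\sum|dz_j/z_j|^2$, and it dominates the Fubini--Study metric. Since $(F_1,F_2)$ is a diffeomorphism preserving $\{z_1=0\}$, near this line $|F_1|$ is comparable to $|z_1|$, and the derivative of $F_1$ along the second $\CP^1$ factor is $O(|z_1|)$. So $dF_1/F_1$ is bounded there in the flat metric. The same holds near $\{z_1=\infty\}$, and away from these two lines it holds by compactness. The same argument applies to $F_2$ and to the inverse map. The splitting holds because the fibers are $J$-holomorphic, and the orientations are positive because $\JJ$ is connected.
\end{proof}

\section{Unlinkedness of weakly exact tori}\label{sec:unlinked}

In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:links} from the next proposition, whose proof occupies Section~\ref{sec:neck}. We suppress the parameter of the family from the notation.

\begin{proposition}\label{prop:key}
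Let $L$ be a family of links, with a family of charts $\phi_1,\dots,\phi_n$ of size $r$. There is a family $J\in\JJ$ with the following properties.
\begin{enumerate}
\item For each $i$ we have $\Phi_J(L_i)=\gamma_{i,1}\times\gamma_{i,2}$, for smooth families of curves $\gamma_{i,j}\subset\A$.
\item Let $a\ne b$ and $j\in\{1,2\}$. Suppose that there are $T>0$ and $y\in B_{r/10}$ with
\[
\pp(L_b)=\pp\bigl(\phi_a(\T^2\times\{y\})\bigr)+Te_j .
\]
Then $\gamma_{a,j}<\gamma_{b,j}$.
\end{enumerate}
\end{proposition}

\subsection{A Moser argument}

\begin{definition}
A $1$-form $\alpha$ on $X$ is \emph{admissible} if there are $J\in\JJ$ and $c,C>0$ such that $|\alpha|\le C(1+|p|)$ and $d\alpha(w,Jw)\ge c|w|^2$ for all tangent vectors $w$. A diffeomorphism $\Phi$ of $X$ is \emph{admissible} if $\Phi^*\lambda$ is.
\end{definition}

\begin{lemma}\label{lem:moser}
Let $\alpha$ be admissible and set $\alpha_t=(1-t)\lambda+t\alpha$. There is an isotopy $f_t$ of $X$, $t\in[0,1]$, such that $f_0=\id$ and $f_t^*\alpha_t-\lambda$ is exact. It depends smoothly on parameters and is constant if $\alpha=\lambda$. If $d\alpha$ restricts to zero on a link $L$, then $f_t^{-1}(L)$ is a link, whose action vectors are the periods of $\alpha_t$ on the components of $L$.
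\end{lemma}

\begin{proof}
Both $\omega$ and $d\alpha$ tame $J$ uniformly, and so does $d\alpha_t$. Define $V_t$ by $\iota_{V_t}d\alpha_t=\lambda-\alpha$. Evaluating this equation on $JV_t$ gives $|V_t|\le C'(1+|p|)$. Hence the flow $f_t$ of $V_t$ is complete. By Cartan's formula, $\frac{d}{dt}f_t^*\alpha_t$ is exact. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\Phi_u$, $u\in[0,1]$, be a path of admissible diffeomorphisms with $\Phi_0=\id$. Suppose that $L$ and $\Phi_1(L)$ are both links. Then they are joined by a path of links, which depends smoothly on parameters. If $\PP(\Phi_1(L))=\PP(L)$, then $\PP$ is constant along this path.
\end{lemma}

\begin{proof}
Let $f_{u,t}$ be the isotopy which Lemma~\ref{lem:moser} associates to $\Phi_u^*\lambda$. The path $t\mapsto f_{1,t}^{-1}(L)$ consists of links, with actions $(1-t)\PP(L)+t\,\PP(\Phi_1(L))$. Set $\Psi_u=\Phi_u\circ f_{u,1}$. Then $\Psi_0=\id$ and $\Psi_u^*\lambda-\lambda$ is exact. So $u\mapsto\Psi_u(f_{1,1}^{-1}(L))$ is a path of links with constant actions from $f_{1,1}^{-1}(L)$ to $\Phi_1(L)$. Concatenate the two paths.
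\end{proof}

For $\epsilon>0$ and a compactly supported function $h\colon\R\to\R$, let
\[
\Sigma_{\epsilon,h}(q,p_1,p_2)=\bigl(q,\,p_1,\,\epsilon(p_2-h(p_1))\bigr).
\]

\begin{lemma}\label{lem:admissible}
Let $J\in\JJ$, and let $\psi_1,\psi_2$ be compactly supported diffeomorphisms of $\A$. Then $\Sigma_{\epsilon,h}\circ(\psi_1\times\psi_2)\circ\Phi_J$ is admissible if $h=0$, or if $\epsilon$ is sufficiently small. The bound on $\epsilon$ is uniform in families.
\end{lemma}

\begin{proof}
The composition is bi-Lipschitz, which gives the growth condition. By Lemma~\ref{lem:lipschitz}, the pushforward $J'$ of $J$ under $(\psi_1\times\psi_2)\circ\Phi_J$ is a direct sum of two bounded, positively oriented complex structures. We have
\[
\Sigma_{\epsilon,h}^*\omega=dp_1\wedge dq_1+\epsilon\,dp_2\wedge dq_2-\epsilon h'\,dp_1\wedge dq_2 .
\]
For a tangent vector $w=(w_1,w_2)$ to $\A\times\A$, it follows that
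\[
\Sigma_{\epsilon,h}^*\omega(w,J'w)\ge c|w_1|^2+\epsilon c|w_2|^2-\epsilon C|w_1||w_2|,
\]
where $c>0$ and $C\geq0$ are independent of $\epsilon$, and $C=0$ if $h=0$. The right side is positive definite when $\epsilon C^2<4c^2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:links}}

\begin{proof}[Proof of Theorem~\ref{thm:links}(1)]
Let $L$ be a family of links parametrized by a sphere. Take $J$ from Proposition~\ref{prop:key}, and a path of families $J_u$ from $J_0$ to $J$. The maps $\Phi_{J_u}$ are admissible, and a product of two curves is a weakly exact Lagrangian torus. By Lemma~\ref{lem:path}, $L$ is homotopic in $\LL_n$ to the family $(\gamma_{i,1}\times\gamma_{i,2})_i$.

Two products of curves are disjoint if and only if the curves are disjoint in at least one factor. Applying Lemma~\ref{lem:curves} in both factors therefore deforms our family, through links, to a family of product links. Now $\PP$ identifies the space of product links with $\Conf_n(\R^2)$. Hence $\LL_n$ is connected, and a sphere in $\LL_n$ is null-homotopic as soon as its image under $\PP$ is. Since $\PP$ has a section, it is bijective on all homotopy groups.
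\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}(2)]
After translating in $p$ and relabeling, we have $\pp_i=t_i\mathbf d$ with $|\mathbf d|=1$ and $0=t_1<\dots<t_n$. Let $L$ be a family of links with these action vectors, parametrized by a sphere. We will deform it to the product link while keeping $\PP$ constant. Choose charts with basis $e_1,e_2$, of some size $r$.

Let $m_1,m_2$ be a basis of $\Z^2$, to be chosen below, and let $v_1,v_2$ be the dual basis. The map
\begin{equation}\label{eq:change}
(q,p)\mapsto\bigl(\langle m_1,q\rangle,\langle m_2,q\rangle,\langle v_1,p\rangle,\langle v_2,p\rangle\bigr)
\end{equation}
preserves $\lambda$ and takes product links to product links. It changes an action vector $c_1m_1+c_2m_2$ into $(c_1,c_2)$. Composing our charts with it gives charts with basis $v_1,v_2$ and \emph{the same size} $r$.

\smallskip
\emph{Case 1: the slope of $\mathbf d$ is irrational.} Consecutive continued fraction convergents give a basis $m_1,m_2$ such that $\mathbf d$ is a combination of $m_1,m_2$ with positive coefficients, and
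\[
t_n\,\Bigl|\mathbf d-\frac{m_j}{|m_j|}\Bigr|\le\frac r{10},\qquad j=1,2 .
\]
For $a<b$ we can then write $\pp_b=\pp_a+y+Tm_j$, with $T=(t_b-t_a)/|m_j|>0$ and $|y|\le r/10$. Apply \eqref{eq:change}. For both $j=1$ and $j=2$ we now have $p_j(L_1)<\dots<p_j(L_n)$, and Proposition~\ref{prop:key} gives $J$ with $\gamma_{1,j}<\dots<\gamma_{n,j}$.

Make these curves round by Lemma~\ref{lem:curves}, and then slide them linearly to the heights $p_j(L_i)$. In each factor they remain disjoint. Isotopy extension gives families $\psi_1,\psi_2$ of compactly supported diffeomorphisms, together with isotopies to the identity, such that
\begin{equation}\label{eq:psi}
\psi_j(\gamma_{i,j})=\{p=p_j(L_i)\}\quad\text{for all } i.
\end{equation}
The map $(\psi_1\times\psi_2)\circ\Phi_J$ takes $L$ to the product link with the same action vectors. By Lemma~\ref{lem:admissible}, it is joined to the identity through admissible diffeomorphisms, continuously in the parameter. Lemma~\ref{lem:path} gives the required deformation.

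\smallskip
\emph{Case 2: the slope of $\mathbf d$ is rational or infinite.} Take $m_1$ to be a positive multiple of $\mathbf d$, and apply \eqref{eq:change}. Now $p_1(L_1)<\dots<p_1(L_n)$ and $p_2(L_i)=0$. Proposition~\ref{prop:key}, with $y=0$, gives $\gamma_{1,1}<\dots<\gamma_{n,1}$. Choose $\psi_1$ as in \eqref{eq:psi}. Choose a family of compactly supported functions $h$ such that $h(p_1(L_i))$ is the action of $\gamma_{i,2}$. The map
\[
\Phi=\Sigma_{\epsilon,h}\circ(\psi_1\times\id)\circ\Phi_J
\]
takes $L_i$ to the product of $\{p=p_1(L_i)\}$ with a curve of action zero. Thus $\PP(\Phi(L))=\PP(L)$. For small $\epsilon$, we join $\Phi$ to the identity through admissible diffeomorphisms by deforming, in this order, $h$ to $0$, $\epsilon$ to $1$, $\psi_1$ to $\id$, and $J$ to $J_0$. Lemma~\ref{lem:path} followed by Lemma~\ref{lem:curves} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
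We have $\pp(L)\neq0$ by Lemma~\ref{lem:basic}. Fix $\pp\ne0$, and consider the map $\PP^{-1}(0,\pp)\to\PP^{-1}(0)$ which forgets the second component of a link. This map is a locally trivial fibration. Indeed, an exact torus near a given one is the graph of some $df$ in a chart, so it is the image of the given torus under the Hamiltonian flow of a cutoff of $\pm f$. The total space and the base are weakly contractible by Theorem~\ref{thm:links}(2). Hence so is the fiber over $0_{\T^2}$, which is the space in the statement. A path in this fiber is induced by a Hamiltonian isotopy compactly supported in $X-0_{\T^2}$.
\end{proof}

\section{Stretching the neck along a link}\label{sec:neck}

We now prove Proposition~\ref{prop:key}. Let $v_1,v_2$ be the basis of the charts, and let $m_1,m_2$ be the dual basis. All estimates are uniform in the parameter of the family and in the choice of component. We state them for the fibers of $F_2$. They hold for $F_1$ with the indices exchanged.

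\subsection{The stretched almost complex structures}

Choose a family of $\omega$-compatible structures $J_1\in\JJ$ which, near $\T^2\times B_{2r}$ in each chart, have $(1,0)$-forms $dy_j+i\,dx_j$. Contracting $J_1$ to $J_0$, we obtain from
\[
\Omega_0=(dp_1+i\,dq_1)\wedge(dp_2+i\,dq_2)
\]
a family of nowhere vanishing $(2,0)$-forms $\Omega_1$ for $J_1$, equal to $\Omega_0$ outside a compact set. Near $\T^2\times B_{2r}$ we have $\Omega_1=\varphi\,(dy_1+i\,dx_1)\wedge(dy_2+i\,dx_2)$. The Maslov class of $L_i$ vanishes, so $\varphi/\varphi(0,0)$ has a logarithm, which we normalize to vanish at $(0,0)$. Cutting off this logarithm, we may assume that $\varphi$ is constant on $\T^2\times B_{2r}$. Take the set $Q$ of Section~\ref{sec:gromov} so large that it contains the charts and $(J_1,\Omega_1)=(J_0,\Omega_0)$ outside $Q$.

Let $\chi\colon\R^2\to[0,1]$ equal $1$ on $B_r$ and be supported in the interior of $B_{2r}$. For $R\ge1$, define $\kappa(y)$ and $\theta_j$ by
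\[
\kappa^{-1/2}=1-\chi+\chi R^{-1/2},\qquad \theta_j=\kappa\,dy_j+i\,dx_j .
\]
On $\T^2\times B_{2r}$ in each chart, let $J_R$ have $(1,0)$-forms $\theta_1,\theta_2$, and let $\Omega_R=\varphi\,\theta_1\wedge\theta_2$; compare \cite[Sec.~4]{DGI}. Elsewhere let $(J_R,\Omega_R)=(J_1,\Omega_1)$. Then $J_R\in\JJ$ is compatible with $\omega$, and on $\T^2\times B_{2r}$ the associated metric is $g_R=\kappa|dy|^2+\kappa^{-1}|dx|^2$. We have
\[
d\theta_j=d\log\kappa\wedge\Re\theta_j,\qquad |d\log\kappa|_{g_R}=2|\nabla\kappa^{-1/2}|\le2|\nabla\chi| .
\]
Hence there is a constant $K$, \emph{independent of $R$}, with
\begin{equation}\label{eq:dOmega}
|d\Omega_R|_{g_R}\le K|\Omega_R|_{g_R}.
\end{equation}
Moreover, $d\Omega_R=0$ outside $Q$ and on $\T^2\times B_r$ in each chart.

Let $P=(x_0,y_0)$ be a point of a chart with $|y_0|\le r/2$. Put
\[
u=R(y-y_0),\qquad \zeta_j=\langle m_j,u\rangle+i\langle m_j,x-x_0\rangle\in\C/i\Z .
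\]
Then $\zeta_1,\zeta_2$ are $J_R$-holomorphic coordinates on $\{|u|\le rR/2\}$. As $R\to\infty$, these domains exhaust $(\C/i\Z)^2$. Let $N_\rho(P)=\{|\Re\zeta_1|,|\Re\zeta_2|\le\rho\}$.

\subsection{Analysis of the fibers}

In this subsection, $F_1$ and $F_2$ are defined using $J_R$.

\begin{lemma}\label{lem:graph}
Fix $\rho>1$ and $0<\epsilon<1/2$. For all large $R$ and all $P$ as above, the fiber of $F_2$ through $P$ meets $N_\rho(P)$ exactly in the graph $\{\zeta_2=h(\zeta_1)\}$ of a holomorphic function with $|h|,|h'|<\epsilon$.
\end{lemma}

\begin{proof}
Consider any sequence $R_k\to\infty$, with arbitrary parameter values and points $P_k$. It suffices to prove the claim along a subsequence. Let $C_k$ be the fiber of $F_2$ through $P_k$.

Let $A_k(t)$ be the area of $C_k\cap\{|u|\le t\}$ for the Euclidean form $du\wedge dx=R_k\omega$. Then $A_k(rR_k/2)\le R_kE$. For regular values $t$, Stokes' theorem gives
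\[
\frac{A_k(t)}t=\int_{C_k\cap\{|u|=t\}}\Bigl\langle\frac u{|u|},dx\Bigr\rangle .
\]
Since $|u|$ is convex, the differential of the integrand is nonnegative on complex lines. So $A_k(t)/t$ is nondecreasing, and $A_k(t)\le 2Et/r$.

We use two theorems of Bishop \cite{Bi}; see also \cite{Ch}. The first says that closed holomorphic curves of locally bounded area subconverge, as currents and locally in the Hausdorff sense, to a holomorphic curve with positive integer multiplicities. Thus we may assume that $C_k\to Z\subset(\C/i\Z)^2$, where $Z$ contains the origin and has linear area growth. Embed $(\C/i\Z)^2$ in $\CP^1\times\CP^1$ by the functions $e^{2\pi\zeta_j}$. The Fubini--Study form is a multiple of $d\beta$ for the bounded form $\beta=\sum_j\tanh(2\pi\Re\zeta_j)\,d\operatorname{Im}\zeta_j$. Integrating $d\beta$ by parts against a cutoff function of $|u|/t$, and letting $t\to\infty$, we see that $Z$ has finite Fubini--Study area. The second theorem says that a curve of finite area extends across an analytic subset. So the closure of $Z$ is a compact holomorphic curve.

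Let $\ell\subset Z$ be a small loop around a puncture of the normalization of a component of $Z$, and let $\mu$ be the multiplicity of that component. Near $\ell$, the curve $C_k$ projects properly to $Z$ with degree $\mu$. So $C_k$ contains a cycle which is homologous to $\mu\ell$ in the chart. Every cycle in $C_k$ is a multiple of $e_1$ in $H_1(X)$, so $[\ell]$ is a multiple of $v_1$. The winding number of $e^{2\pi\zeta_2}$ along $\ell$ is therefore $\langle m_2,[\ell]\rangle=0$. Thus the meromorphic function $e^{2\pi\zeta_2}$ has no zeros or poles on the compactified normalization, and it is constant on each component. In other words, $Z$ is a sum of cylinders $\{\zeta_2=\text{const}\}$.

In the same way, the fibers $C_k'$ of $F_1$ through $P_k$ subconverge to a nonzero sum $Z'$ of cylinders $\{\zeta_1=\text{const}\}$. Each component of $Z$ meets each component of $Z'$ transversely in one point. If the multiplicities are $\mu$ and $\mu'$, then $C_k$ and $C_k'$ have local intersection number $\mu\mu'$ near that point for large $k$. But $C_k$ and $C_k'$ meet only once, transversely. Hence $Z=\{\zeta_2=0\}$ with multiplicity one. For large $k$, the set $C_k\cap N_{\rho+1}(P_k)$ therefore lies close to $\{\zeta_2=0\}$ and projects to it with degree one. It is a graph, and Cauchy's estimate bounds the derivative.
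\end{proof}

Lemma~\ref{lem:graph} controls each fiber separately. We also need to control the derivative of the foliation in the transverse direction. A \emph{variation} of a fiber $C$ of $F_2$ is a section $\xi$ of its normal bundle for which $dF_2(\xi)$ is a nonzero constant. Along the graph of Lemma~\ref{lem:graph}, we represent $\xi$ by a vector $(0,\eta(\zeta_1))$ in the coordinates $(\zeta_1,\zeta_2)$.

\begin{lemma}\label{lem:holonomy}
Fix $\rho,\epsilon$ as before. For all large $R$, all $P$ and every variation of the fiber through $P$, we have $|\eta(\zeta_1)/\eta(0)-1|<\epsilon$ whenever $|\Re\zeta_1|\le\rho$.
\end{lemma}

\begin{proof}
Norms in this proof refer to $g_R$. The form $\Omega_R$ restricts to zero on every fiber. So $\nu=(\iota_\xi\Omega_R)|_C$ is a well-defined $(1,0)$-form on $C$, and $|\nu|$ is a fixed positive multiple of $|\xi||\Omega_R|$. Differentiating the vanishing of $\Omega_R$ on the fibers in the direction $\xi$, we get $d\nu=-(\iota_\xi d\Omega_R)|_C$. By \eqref{eq:dOmega}, there is a constant $K'$ independent of $R$ with
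\begin{equation}\label{eq:dnu}
|d\nu|\le K'|\nu|\ \text{ on } C\cap Q,\qquad d\nu=0\ \text{ on } C-Q .
\end{equation}

Near $\{z_1=0\}$, the closed fibers are holomorphic graphs $z_2=f_t(z_1)$, where $t=0$ corresponds to $C$. Here $f_0(0)\in\C^*$ and $\dot f_0(0)\neq0$, and $\nu$ is a constant multiple of $(\dot f_0/f_0)\,dz_1/z_1$. Thus $\nu$ has a simple pole at this puncture of $C$, and likewise at the other one. Choose a biholomorphism $z\colon C\to\C/i\Z$. Then $\nu/dz$ extends to a smooth nowhere vanishing function on the sphere $\overline C$. So $\nu=e^G\,dz$ for a smooth function $G\colon\overline C\to\C$.

We have $d\nu=\bar\partial G\wedge\nu$, and $C\cap Q$ has area at most $E$. Hence \eqref{eq:dnu} bounds $\|\bar\partial G\|_{L^2}$ independently of $R$. On a closed surface, $\|\partial G\|_{L^2}=\|\bar\partial G\|_{L^2}$. The Dirichlet integral of $G$, which is conformally invariant, is therefore uniformly bounded.

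Take a sequence $R_k\to\infty$ as in the previous proof. The graphs of Lemma~\ref{lem:graph} are parametrized by $\zeta_1$, over annuli which exhaust $\C/i\Z$. On these graphs $G$ is holomorphic, since $d\Omega_R=0$ there. So $G-G(P)$ subconverges locally uniformly to a holomorphic function on $\C/i\Z$ with finite Dirichlet integral. Its Laurent expansion shows that such a function is constant, hence zero.

The maps $\zeta_1\mapsto z-z(P)$ are injective, holomorphic and of degree $\pm1$. By Montel's theorem they subconverge to an injective holomorphic self-map of $\C/i\Z$ fixing $0$, that is, to $\pm\id$. Finally, on the graph $\nu$ is a constant multiple of $\eta\,d\zeta_1$, so $\eta$ is a constant multiple of $e^G\,dz/d\zeta_1$. We conclude that $\eta/\eta(0)\to1$ locally uniformly.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:key}}

\begin{proof}[Proof of part (1)]
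In each chart, use the coordinates $\zeta$ centered at $P=(0,0)$, so that $L_i=\{\Re\zeta=0\}$. Write $N_\rho=N_\rho(P)$. Apply Lemmas~\ref{lem:graph} and~\ref{lem:holonomy}, with $\rho=6$, at every point $\zeta=(0,b)$ with $|\Re b|\le3$. The fiber of $F_2$ through this point contains a graph $\zeta_2=H(\zeta_1,b)$, and it contains no other point $(0,b')$ with $|\Re b'|\le3$. In particular, $\iota_2(b)=F_2(0,b)$ is an embedding of the annulus $\{|\Re b|\le3\}$ in $\A$.

The function $H$ is smooth in all variables and parameters, by the implicit function theorem. As $R\to\infty$, we have $H-b\to0$ in $C^1$ on $N_3$. For the values and the $\zeta_1$-derivative this is Lemma~\ref{lem:graph}. For the two real derivatives in $b$ it is Lemma~\ref{lem:holonomy}, because $H(0,b)=b$.

Inverting $(\zeta_1,b)\mapsto(\zeta_1,H(\zeta_1,b))$, we obtain a function $b_2$ on $N_2$ which is $C^1$-close to $\zeta_2$ and satisfies $F_2=\iota_2\circ b_2$. Similarly, $F_1=\iota_1\circ b_1$ with $b_1$ $C^1$-close to $\zeta_1$. Fix a cutoff function $\chi_1(\zeta)$, equal to $1$ on $N_1$ and supported in the interior of $N_2$. Define
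\[
\Theta(\zeta)=\zeta+\chi_1(\zeta)\bigl((b_1(\zeta),b_2(\zeta))-\zeta\bigr)
\]
in each chart, and extend $\Theta$ by the identity. For large $R$, it is a diffeomorphism which is $C^1$-close to the identity in the coordinates $\zeta$. In these coordinates, $J_R$ and $R\omega$ are constant and independent of $R$. Hence $J=\Theta_*J_R$ is $\omega$-tame.

We have $\Phi_J=\Phi_{J_R}\circ\Theta^{-1}$. On the neighborhood $\Theta(N_1)$ of $L_i$, this map is $(\zeta_1,\zeta_2)\mapsto(\iota_1(\zeta_1),\iota_2(\zeta_2))$. So $\Phi_J(L_i)$ is a product of two embedded circles. They are non-contractible because $L_i\hookrightarrow X$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of part (2)]
Say $j=2$. Let $U_i=\phi_i(\T^2\times B_{r/10})$. We first show that, for large $R$, no fiber of $F_2$ meets both $U_a$ and $U_b$. The support of $\Theta$ lies in $\bigcup U_i$ for large $R$, so it is enough to check this for $J_R$.

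Suppose that a fiber $C$ meets both sets. Lemma~\ref{lem:graph}, applied at a point of $C\cap U_a$, gives an embedded circle $\Gamma_a\subset C$ of class $e_1$, namely the part of the graph over $\{\Re\zeta_1=0\}$. The coordinate $y$ is constant along $\Gamma_a$ up to $O(1/R)$. By \eqref{eq:action},
\[
\Bigl|\int_{\Gamma_a}\lambda-p_1(L_a)\Bigr|\le\frac{r|v_1|}{10}+O(1/R).
\]
There is a similar circle $\Gamma_b$. The hypothesis and \eqref{eq:action} give $|p_1(L_b)-p_1(L_a)|\le r|v_1|/10$. Therefore the annulus $A\subset C$ bounded by $\Gamma_a$ and $\Gamma_b$ satisfies
\begin{equation}\label{eq:upper}
\int_A\omega\le\frac{3r|v_1|}{10}+O(1/R).
\end{equation}
On the other hand, consider the form $\beta=\chi_2(|y|)\langle v_1,dx\rangle$ in the chart $\phi_a$, extended by zero. Here $\chi_2=1$ on $[0,r/5]$, $\chi_2=0$ on $[r,\infty)$, and $|\chi_2'|\le2/r$. On the support of $\beta$ we have $g_R=R|dy|^2+R^{-1}|dx|^2$. So $d\beta$ has absolute value at most $2|v_1|/r$ on any $g_R$-orthonormal pair of vectors. By Stokes' theorem,
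\[
|v_1|^2=\Bigl|\int_Ad\beta\Bigr|\le\frac{2|v_1|}r\int_A\omega .
\]
For large $R$, this contradicts \eqref{eq:upper}.

Fix a large $R$, and let $F_2$ now refer to $J$. The compact connected set $F_2(U_a)$ contains $\gamma_{a,2}$ and is disjoint from $\gamma_{b,2}$. It remains to exclude that it lies above $\gamma_{b,2}$. We do so by inflating along the fibers of $F_2$, in the sense of \cite{LM}.

Suppose that it lies above. Choose a compactly supported diffeomorphism $\psi$ of $\A$ which takes $\gamma_{b,2}$ to $\{p=0\}$. Choose a nondecreasing function $\chi_3(p)$ which vanishes for $p\le0$ and equals $1$ near and above $\psi(F_2(U_a))$. Set
\[
\alpha=\lambda+T\,(\psi\circ F_2)^*\bigl(\chi_3(p)\,dq\bigr).
\]
By Lemma~\ref{lem:lipschitz}, $\alpha-\lambda$ is bounded and $d\alpha(w,Jw)\ge\omega(w,Jw)$. So $\alpha$ is admissible. Its restrictions to $L_b$ and to $L_a'=\phi_a(\T^2\times\{y\})\subset U_a$ are closed. Their periods are $\pp(L_b)$ and $\pp(L_a')+Te_2$, which are equal by hypothesis. Lemma~\ref{lem:moser} now produces two disjoint weakly exact Lagrangian tori with the same action vector, contradicting Lemma~\ref{lem:basic}.
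\end{proof}

\section{Applications to linking}\label{sec:applications}

\subsection{Embedding obstructions}

By Theorem~\ref{thm:links}(1) and isotopy extension, every link is carried to a product link by a diffeomorphism of $X$. Consequently, every link $(L_1,\dots,L_n)$ has the following property:
\begin{equation}\label{eq:central}
\text{the image of }\pi_1(L_1)\text{ is central in }\pi_1\bigl(X-(L_2\cup\dots\cup L_n)\bigr).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:null}]
Let $S\subset U$ be a compact connected subsurface containing the projection of $L$. Choose a finite set $Y\subset\R^2-S$ which has at least two points and meets every bounded component of $\R^2-S$. Then $\pi_1(S)$ injects into the free group $\pi_1(\R^2-Y)$, whose center is trivial. By \eqref{eq:central} for the link $L\cup(\T^2\times Y)$, the map $\pi_1(L)\to\pi_1(S)$ is trivial. Since $S$ is aspherical, $L\to S$ is null-homotopic.
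\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borromean}]
For any smooth loop $\ell\colon\R/\Z\to\R^2$, the torus $K_\ell=\{p=\ell(q_1)\}$ is totally real for $J_0$. Indeed, in the coordinates $p+iq$ its tangent planes are spanned by $\ell'+ie_1$ and $ie_2$, which are independent over $\C$. Fix distinct points $\mathbf a,\mathbf b\in\R^2$, and let $\ell$ represent the commutator of the two standard generators of $\pi_1(\R^2-\{\mathbf a,\mathbf b\})$. Take the tori $K_\ell$, $\T^2\times\{\mathbf a\}$ and $\T^2\times\{\mathbf b\}$. The loop $\ell$ contracts in the complement of either point, which proves the claim about pairs. The triple violates \eqref{eq:central}, and this condition is invariant under smooth isotopy. Any Lagrangian isotopic to the triple would be a link, since the inclusion of each component would be a homotopy equivalence.
\end{proof}

\subsection{Unlinking in finite covers}

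Call a link $L$ \emph{virtually trivial} if some $L^{(k)}$ is Hamiltonian isotopic to a product link. In a large cover, we can run a Lagrangian isotopy to different times over different parts of the base, and only the average of the actions has to stay constant. This is in the spirit of convex integration.

\begin{lemma}\label{lem:virtual}
Let $L^t$, $t\in[0,1]$, be a path of links. Suppose that, for some $j$, the numbers $p_j(L^t_1),\dots,p_j(L^t_n)$ are distinct and independent of $t$. If $L^1$ is virtually trivial, then so is $L^0$.
\end{lemma}

\begin{proof}
Say $j=1$, and write $\pp(L_i^t)=(a_i,b_i(t))$. After passing to a cover and appending a Hamiltonian isotopy, we may assume that $L^1$ is a product link. Choose charts $\phi_i^t$, of some size $r$, with $\phi_i^1(x,y)=(x,y+\pp(L_i^1))$. We use this formula to define $\phi^1_i$ for all $y\in\R^2$. The pullback of $\lambda$ under $(t,x,y)\mapsto\phi_i^t(x,y)$ has the form
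\begin{equation}\label{eq:pullback}
(a_i+y_1)\,dx_1+(b_i(t)+y_2)\,dx_2+K_i\,dt+dS_i
\end{equation}
for smooth functions $K_i,S_i$ of $(t,x,y)$. Lift the charts to the cover $X_k=\R^2/k\Z^2\times\R^2$, continuously in $t$, keeping the same formula at $t=1$. We identify $X_k$ with $X$ by the conformally symplectic map $(q,p)\mapsto(q/k,p)$.

A \emph{profile} is a smooth loop $(\tau,\eta)\colon\R/\Z\to[0,1]\times\R^n$ with two properties. First, near every point, either $\tau\equiv1$ or $\max_i|\eta_i|<r$. Second,
\begin{equation}\label{eq:mean}
\int_0^1\bigl(b_i(\tau(s))+\eta_i(s)\bigr)\,ds=b_i(0)\quad\text{for all } i.
\end{equation}
In a path of profiles, we require the first property locally in $s$ and the path parameter jointly.

We claim that a path of profiles gives, for large $k$, a path of links in $X_k$ with action vectors $\PP(L^0)$. Define $\iota_i\colon\R^2/k\Z^2\to X_k$ by
\[
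\iota_i(x)=\phi_i^{\tau(s)}(x,0,y_2),\qquad s=x_2/k,
\]
where $y_2=\eta_i(s)+O(1/k)$ is the solution of
\[
y_2+k^{-1}\tau'(s)\,K_i(\tau(s),x,0,y_2)=\eta_i(s)
\]
given by the implicit function theorem. Where $\tau\equiv1$, this means $y_2=\eta_i(s)$. By \eqref{eq:pullback},
\[
\iota_i^*\lambda=a_i\,dx_1+\bigl(b_i(\tau(s))+\eta_i(s)\bigr)\,dx_2+(\text{exact}).
\]
This form is closed, and \eqref{eq:mean} gives the required action vector.

The $q$-coordinate of $\iota_i(x)$ is within a distance $D$ of $x$, where $D$ is independent of $k$. So two points with the same image are at distance at most $2D$. On a disk of radius $2D$, the map $\iota_i$ is $O(1/k)$-close in $C^1$ to the map $x\mapsto\phi_i^{\tau(s_0)}(x,0,\eta_i(s_0))$, where $s_0$ is the value of $s$ at the center. These frozen maps are lifts of a compact family of parametrized links in $X$. Their components are disjoint because the charts are disjoint or, where $\tau\equiv1$, because the $a_i$ are distinct. Hence the $\iota_i$ are disjoint embeddings for large $k$, which proves the claim.

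The profile $(0,0)$ gives $(L^0)^{(k)}$, and the constant profile with $\tau=1$ gives a product link. It remains to join these two profiles. For a function $\tau$, let $c(\tau)\in\R^n$ have entries $b_i(0)-\int_0^1b_i\circ\tau$. Choose $\chi\colon\R/\Z\to[0,1]$ equal to $1$ on an open interval $I$, with support so short that the entries of $c(u\chi)$ lie in $(-r,r)$ for all $u\in[0,1]$. Choose a function $\beta$ with compact support in $I$ and integral $1$, and put $\tau_u=(1-u)\chi+u$. The required path is the concatenation of the four paths
\[
\bigl(u\chi,\ c(u\chi)\bigr),\qquad
\bigl(\chi,\ (1-u+u\beta)\,c(\chi)\bigr),\qquad
\bigl(\tau_u,\ \beta\,c(\tau_u)\bigr),\qquad
\bigl(1,\ ((1-u)\beta+u)\,c(1)\bigr),
\]
each parametrized by $u\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Call a configuration \emph{generic} if its first coordinates are distinct and its second coordinates are distinct. The maps \eqref{eq:change} commute with the coverings, so we may assume that $\PP(L)$ is generic. By Theorem~\ref{thm:links}(1), there is a path $L^t$ from $L$ to a product link with generic action vectors. Choose charts $\phi_i^t$ along it with basis $e_1,e_2$, of some size $r$.

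Approximate $t\mapsto\PP(L^t)$ to within $r$ by a polygonal path $(\pp_1'(t),\dots,\pp_n'(t))$ with the same endpoints and with generic vertices, such that along each edge either all first coordinates or all second coordinates are constant. To find it, take a fine sequence of generic configurations close to the given path, and pass from each to the next by changing the first coordinates and then the second. The tori
\[
\phi_i^t\bigl(\T^2\times\{\pp_i'(t)-\pp(L_i^t)\}\bigr)
\]
form a path of links from $L$ to a product link, with action vectors $\pp_i'(t)$. Applying Lemma~\ref{lem:virtual} to the edges in reverse order shows that $L$ is virtually trivial.
\end{proof}

\end{document}
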